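\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\no}[1]{{:}#1{:}}

\title[Landau--Ginzburg realization of simple SUSY W-algebras]{Landau--Ginzburg Realization of Simple Supersymmetric~W-algebras}
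\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the simple principal supersymmetric (SUSY) W-algebra of $\mathfrak{sl}(n+1|n)$ at level $-1+1/N$, for any integer $N>n$, is the degree zero cohomology of a single screening operator on the $bc\beta\gamma$ system of rank $n$. The operator is attached to the power sum $x_1^N+\dots+x_n^N$, viewed as a function of the elementary symmetric polynomials. The whole cohomology is the multiplicity free sum of the simple modules generated by the Schubert classes of a Grassmannian. This establishes the correspondence between Landau--Ginzburg models and $\CC P^n$ Kazama--Suzuki models at the level of chiral algebras, in every rank. We also obtain a determinant formula and a linkage principle for these SUSY W-algebras at every noncritical level.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
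Free fields have been a basic tool for W-algebras since these algebras appeared in two-dimensional conformal field theory. Feigin and Frenkel \cite{FF92} described a principal W-algebra of generic level as the joint kernel of screening operators in a Heisenberg vertex algebra. Supersymmetric (SUSY) W-algebras were introduced in \cite{MR94} and constructed as SUSY vertex algebras in \cite{MRS21}. Song \cite{Song24} obtained their description by screening operators, again for generic level, and left the special levels open. The special levels are the ones of most interest in physics. There the relevant object is the simple quotient of the W-algebra, and already for the Virasoro algebra its free field realization is a cohomology rather than a kernel \cite{Felder89}.

We consider the principal SUSY W-algebra $W^k$ of $\g=\mathfrak{sl}(n+1|n)$ and its simple quotient $W_k$ at the levels
\[
k=-1+\frac1N,\qquad N=n+\ell+1,\qquad \ell\in\ZZ_{\geq0}.
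\]
Ito \cite{Ito92} conjectured that $W_k$ is the chiral algebra of the $\CC P^n$ Kazama--Suzuki model \cite{KS89} of level $\ell$. His coset conjecture was recently proved in \cite{CKLSS26}.

Physics predicts a second and quite different description of these models. Let $u_1,\dots,u_n$ be the elementary symmetric polynomials in $x_1,\dots,x_n$, and put
\begin{equation}\label{eq:potential}
\Phi=\frac1N\,(x_1^N+\dots+x_n^N)\in\CC[u_1,\dots,u_n].
\end{equation}
The Jacobi ring of $\Phi$ is the cohomology ring of the Grassmannian $\mathrm{Gr}(n,n+\ell)$. Lerche--Vafa--Warner \cite{LVW89} and Gepner \cite{Gepner91} proposed that the Kazama--Suzuki model is the infrared limit of the Landau--Ginzburg model with superpotential $\Phi$. Witten \cite{Witten94} explained how such a proposal becomes a statement about vertex algebras; see also \cite{FGLS92}. The chiral algebra of the Landau--Ginzburg model is the cohomology
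\[
H=H(\Omega,Q),\qquad Q=\int \dd\Phi(z)\,dz,
\]
of the $bc\beta\gamma$ system $\Omega$ with coordinates $u_1,\dots,u_n$. It should contain $W_k$, and it should be the sum of the $W_k$-modules generated by the chiral primary fields. The smallest example is $n=1$. There $\Phi=u^N/N$, the algebra $W_k$ is an $\mathcal N=2$ minimal model, and the prediction is that $1,u,\dots,u^{N-2}$ generate $N-1$ simple modules which exhaust $H$.

For $n=1$, the closest result is the resolution of the unitary $\mathcal N=2$ modules by Feigin and Semikhatov \cite{FS98}. For higher rank, the evidence has been partial. Di Francesco and Yankielowicz \cite{DY93} matched the elliptic genera, that is, the Euler characteristics. Mohri \cite{Mohri94} found the W-currents classically, and Nemeschansky and Warner \cite{NW95} found the quantum current for $n=2$. Further computations are in \cite{GM04,Ded18}. To our knowledge, neither the action of $W_k$ in general rank nor the cohomology $H$ for general $n$ and $\ell$ had been determined. Our main result does both. We grade $H=\bigoplus_d H_d$ by $\deg u_a=a$.

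\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro main}
Let $n\geq1$, $N=n+\ell+1$ with $\ell\in\ZZ_{\geq0}$, and $k=-1+1/N$.
\begin{enumerate}[(1)]
\item The vertex algebra $H_0$ is isomorphic to the simple SUSY W-algebra $W_k$.
\item For each partition $\lambda$ contained in the $n\times\ell$ rectangle, the Schur polynomial $s_\lambda$ generates a simple $W_k$-module $M_\lambda\subset H_{|\lambda|}$. These modules are pairwise nonisomorphic, and
\[
H=\bigoplus_{\lambda\subset n\times\ell}M_\lambda .
\]
\end{enumerate}
\end{theorem}

The proof uses neither the coset realization nor rationality. We first construct a $Q$-closed current of weight two, which is a chiral version of the Calogero--Sutherland Hamiltonian. In the limit $|x_1|\gg\dots\gg|x_n|$ it is killed by the screening operators of \cite{Song24}, and together with the $\mathcal N=2$ currents it generates $W^k$. As a result, every simple subquotient of $H$ comes from a Fock module. To control these subquotients, we label highest weights by tuples $(A_0,\dots,A_n\,|\,B_1,\dots,B_n)$ and prove the following.

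\begin{theorem}[Theorems \ref{thm:det} and \ref{thm:linkage}]\label{thm:intro linkage}
Let $k\neq-1$ be any complex number and $N=1/(k+1)$. The Shapovalov determinants of $W^k$ are the products of linear factors given in \eqref{eq:det}. If the simple module with labels $(A'|B')$ is a subquotient of the Fock module with labels $(A|B)$, then, up to permutations and a common translation,
\[
A_i'\equiv A_i,\qquad B_j'\equiv B_j\pmod{N\ZZ}.
\]
\end{theorem}

Finally, $H$ is invariant under spectral flow by $N$ units. We combine this with Theorem \ref{thm:intro linkage} in a convexity argument, which shows that every simple subquotient of $H$ contains a vector of weight zero. The weight zero part of $H$ is the Jacobi ring, and Theorem \ref{thm:intro main} follows. Several ingredients are classical: the reduction to two adjacent screening operators comes from \cite{FF92,Song24}, the degree count for the determinant follows the pattern of \cite{KK79}, and the invariance under spectral flow is a form of picture changing \cite{FMS86}.

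The paper is organized as follows. Section \ref{sec:LG} introduces the Landau--Ginzburg vertex algebra and proves its invariance under spectral flow. Section \ref{sec:W} relates it to $W^k$. Section \ref{sec:hw} treats highest weight modules. The main theorem is proved in Section \ref{sec:main}, and its consequences for Kazama--Suzuki models are given in Section \ref{sec:app}. Three longer proofs are placed in the appendix.

\section{Landau--Ginzburg vertex algebras}\label{sec:LG}

\subsection{Notations}\label{sec:notations}\hfill\\
Let $X$ be a smooth variety with local coordinates $t_1,\dots,t_n$. The chiral de Rham complex of $X$ \cite{MSV99} is generated by the functions on $X$, odd fields $c_{t_i},b_{t_i}$ and even fields $\beta_{t_i}$. The nonzero OPEs are
\[
\beta_{t_i}(z)\,g(w)\sim\frac{(\partial g/\partial t_i)(w)}{z-w},\qquad b_{t_i}(z)\,c_{t_j}(w)\sim\frac{\delta_{ij}}{z-w}.
\]
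We write $t'=\partial t$. An element is written as a polynomial in the derivatives of $t',c,b,\beta$, with functions as coefficients, and stands for the corresponding creation operators applied to the vacuum. Juxtaposition always means the supercommutative product of such polynomials. The normally ordered product $\no{XY}$ is $XY$ plus the Wick contractions.

The operator $\dd=\sum_i(c_{t_i}\beta_{t_i})_{(0)}$ is an odd derivation of both products, with $\dd t_i=c_{t_i}$ and $\dd b_{t_i}=\beta_{t_i}$. By \cite{MSV99}, the construction and $\dd$ do not depend on the coordinates: $c_{t_i}$ and $b_{t_i}$ transform as one-forms and vector fields, and $\beta_{t_i}=\dd b_{t_i}$.

We call $b,\beta$ and their derivatives the \emph{momenta}. A \emph{pure function} is an element involving none of $c,b,\beta$. The \emph{fermion number} is $1$ on $c$ and $-1$ on $b$. The \emph{weight} is $0$ on functions and on $b$, and $1$ on $c$, $\beta$ and $\partial$. These notions do not depend on the coordinates. An element of fermion number zero without momenta is a pure function.

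\subsection{The Landau--Ginzburg vertex algebra}\hfill\\
Let $\Omega$ be the chiral de Rham complex of $\operatorname{Spec}\CC[u_1,\dots,u_n]$. We define the \emph{degree} to be $a$ on $u_a,c_{u_a}$ and $-a$ on $b_{u_a},\beta_{u_a}$. Each homogeneous component $\Omega_d$ has finite-dimensional weight spaces.

\begin{definition}
For an integer $N=n+\ell+1>n$ and $\Phi$ as in \eqref{eq:potential}, put $Q=(\dd\Phi)_{(0)}$. The \emph{Landau--Ginzburg vertex algebra} is the cohomology $H=H(\Omega,Q)$.
\end{definition}

The operator $Q$ is an odd derivation with $Q^2=0$. It preserves the weight, raises the fermion number by $1$, and raises the degree by $N$. Thus $H$ inherits all three gradings.

We have $\partial\Phi/\partial u_a=(-1)^{a-1}h_{N-a}$, where $h_j$ is the complete symmetric polynomial. These elements form a regular sequence, and their ideal is spanned by the $s_\lambda$ with $\lambda_1>\ell$ \cite{Gepner91,Mac95}. The weight zero part of $(\Omega,Q)$ is their Koszul complex. Hence
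\begin{equation}\label{eq:jacobi}
\text{the weight zero part of $H$ has the basis }\{s_\lambda\mid\lambda\subset n\times\ell\}.
\end{equation}

For any $N\in\CC^\times$, consider the elements of degree zero
\begin{equation}\label{eq:N=2}
\begin{gathered}
J=\sum_a\Big(\big(1-\tfrac aN\big)c_{u_a}b_{u_a}-\tfrac aN u_a\beta_{u_a}\Big),\qquad G^+=\sum_a c_{u_a}\beta_{u_a},\\
G^-=\sum_a\Big(b_{u_a}u_a'-\tfrac aN\partial(u_ab_{u_a})\Big),\qquad L=G^-_{(0)}G^+=\sum_a\big(u_a'\beta_{u_a}-c_{u_a}\partial b_{u_a}\big).
\end{gathered}
\end{equation}
They generate an $\mathcal N=2$ superconformal algebra of central charge $3\hat c$, where
\[
\hat c=n-\frac{n(n+1)}N,
\]
and they are $Q$-closed when $N$ is an integer greater than $n$ \cite{Witten94}. We write $X_j$ for the mode of $X$ that lowers the weight by $j$. Then $L_0$ is the weight and
\begin{equation}\label{eq:L0}
L_0=[G_0^+,G_0^-],\qquad J_0=(\text{fermion number})-\tfrac1N(\text{degree}).
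\end{equation}
The \emph{conformal weight}, in the Neveu--Schwarz sense, is $L_0-\frac12J_0$.

\subsection{Spectral flow}\hfill\\
For a module $M$, let $\sigma^tM$ be its twist by Li's operator $\Delta(tJ,z)$ \cite{Li97}. It is defined for all $t\in\ZZ$ over vertex subalgebras of $\Omega_0$ containing $J$, and for $t\in N\ZZ$ over $\Omega$ and $H$. The weight operator of $\sigma^tM$ is
\begin{equation}\label{eq:flow}
L_0+tJ_0+\tfrac{\hat c}2\,t(t+1).
\end{equation}

\begin{proposition}\label{prop:picture}
For $t\in N\ZZ$, the $H$-module $\sigma^tH$ is isomorphic to $H$ up to parity.
\end{proposition}
\begin{proof}
For a $\beta\gamma$ system $(u,\beta)$ and $j\in\ZZ$, let $\mathcal S_j$ be the simple module generated by a vector killed by $u_{(r)}$ for $r\geq j$ and by $\beta_{(r)}$ for $r\geq-j$. Inverting $u_{(j-1)}$ gives an exact sequence
\begin{equation}\label{eq:FMS}
0\to\mathcal S_j\to\mathcal S_j[u_{(j-1)}^{-1}]\to\mathcal S_{j-1}\to0 .
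\end{equation}
The middle term is a spectral flow of the vacuum module of the $\beta\gamma$ system with $u$ inverted. In particular it is a module over that larger algebra.

For $\mathbf j\in\ZZ^n$, let $\Omega^{\mathbf j}$ be the tensor product of the modules $\mathcal S_{j_a}$ with the fermionic vacuum module. Then $Q$ acts on $\Omega^{\mathbf j}$. By \eqref{eq:FMS} for the variable $u_a$, lowering $j_a$ by one gives a short exact sequence of complexes whose middle term is a module over $\Omega[u_a^{-1}]$.

The Jacobi ring is finite-dimensional and graded, so $u_a^p=\sum_r g_r\,\partial\Phi/\partial u_r$ for some $p$ and some polynomials $g_r$. The element $Y=u_a^{-p}\sum_r g_rb_{u_r}$ satisfies $QY=1$. Hence $[Q,Y_{(-1)}]=1$, and the middle term is acyclic. The connecting maps show that all the $H$-modules $H(\Omega^{\mathbf j},Q)$ are isomorphic up to parity.

Spectral flow does not change the fermionic vacuum module, up to parity. So $\sigma^t\Omega\simeq\Omega^{\mathbf j}$ with $j_a=ta/N$. Since $J_{(r)}\dd\Phi=0$ for $r\geq0$, the twist does not change $Q$. Therefore $\sigma^tH=H(\sigma^t\Omega,Q)\simeq H$.
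\end{proof}

\section{Principal SUSY W-algebras and the symmetric power}\label{sec:W}
In Sections \ref{sec:W} and \ref{sec:hw}, the number $N\in\CC^\times$ is arbitrary and $k=-1+1/N$. The invariant form on $\g=\mathfrak{sl}(n+1|n)$ is the supertrace form, so that $h^\vee=1$. We write $W^k=W^k(\bar\g,f_{\mathrm{prin}})$.

\subsection{Screening operators}\label{sec:screening}\hfill\\
Put $u_0=1$ and $\zeta_i=\log(u_i/u_{i-1})$. Except in Section \ref{sec:current} and Appendix \ref{app:regular}, the symbols $c_i,b_i,\beta_i$ refer to the coordinates $\zeta_i$. Let $\hp$ be the vertex algebra generated by $\zeta_i',\beta_i,c_i,b_i$. With $Dc_i=\zeta_i'$ and $Db_i=\beta_i$, it is the SUSY Heisenberg vertex algebra of the space with basis $\zeta_i,\eta_i$, where $(\zeta_i|\eta_j)=\delta_{ij}$ and the other pairings vanish.

For $\mu=(m,\nu)\in\CC^n\times\CC^n$, let $\hp_\mu$ be the Fock module generated by a vector $|\mu\rangle$ on which $\beta_{i,0}=m_i$ and $\zeta'_{i,0}=\nu_i$. Then
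\begin{equation}\label{eq:torus}
\Omega\subset\Omega[u_1^{-1},\dots,u_n^{-1}]=\bigoplus_{m\in\ZZ^n}\hp_{(m,0)},\qquad\Omega=\bigoplus_m\Omega[m],\quad\Omega[m]=\Omega\cap\hp_{(m,0)} .
\end{equation}
The degree of $\Omega[m]$ is $\sum_im_i$. With $\rho_i=n+1-i$, the currents \eqref{eq:N=2} lie in $\Omega[0]$ and become
\begin{equation}\label{eq:N=2 toric}
J=\sum_i\Big(c_ib_i-\frac{\beta_i}N+\rho_i\zeta_i'\Big),\quad G^+=\sum_i(c_i\beta_i-\rho_i\partial c_i),\quad G^-=\sum_i\Big(b_i\zeta_i'-\frac{\partial b_i}N\Big).
\end{equation}
In particular $D=(G^++G^-)_{(0)}$.

Put $v_{2i-1}=N\zeta_i$ and $v_{2i}=\eta_i-\eta_{i+1}$, where $\eta_{n+1}=0$. The only nonzero pairings are $(v_j|v_{j+1})=(-1)^{j+1}N$. This is the Gram matrix of the vectors $-\alpha_j/\sqrt{k+1}$, where $\alpha_1,\dots,\alpha_{2n}$ are the odd simple roots of $\g$. So we may identify $\hp$ with the target of the Miura map. Up to scalars, the screening operators of \cite{Song24} are
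\[
S_{2i-1}=\int c_i\,e^{N\zeta_i}\,dz,\qquad S_{2i}=\int(b_i-b_{i+1})\,e^{\int(\beta_i-\beta_{i+1})}\,dz .
\]
The operator $S_{2i}$ commutes with $\dd$ up to sign, and its current has regular OPE with all $u_a$ and $b_{u_a}$. Therefore it kills $\Omega$, as in \cite{Borisov01}.

The plane spanned by $v_j,v_{j+1}$ is nondegenerate. Let $\lv_j\subset\hp$ be the tensor product of the Miura image of the universal $\mathcal N=2$ algebra attached to this plane and the SUSY Heisenberg vertex algebra of its orthogonal complement. We use the following known results.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}[(1)]
\item \cite{MRS21} As a vertex algebra, $W^k$ is freely generated by even fields of conformal weights $s$ and $s+1$, and two odd fields of conformal weight $s+\frac12$, for $1\leq s\leq n$. The generators can be chosen to depend polynomially on $k$.
\item \cite{GSS25}, cf.\ \cite{Nak20}. The Miura map $W^k\to\hp$ is injective for $k\neq-1$.
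\item \cite{Song24} For generic $k$, its image is $\bigcap_j\ker S_j$, and $\ker S_j\cap\ker S_{j+1}=\lv_j$.
\end{enumerate}
\end{theorem}

We identify $W^k$ with its Miura image. By (1) and (2), in each conformal weight the spaces $W^k$ and $\lv_j$ form vector subbundles of $\hp$ over $N\in\CC^\times$. So (3) has two consequences for \emph{every} $N$. First, $W^k\subset\lv_j$. Second, an element which depends polynomially on $N^{\pm1}$ and is killed by all the $S_j$ belongs to $W^k$.

\subsection{A current of weight two}\label{sec:current}\hfill\\
In this subsection $c_i,b_i,\beta_i$ refer to the coordinates $\xi_i=\log x_i$. They are defined away from the divisors $x_i=0$ and $x_i=x_j$. Put
\[
P_i=\beta_i-Nc_ib_i,\qquad\chi_i=\partial b_i-N\xi_i'b_i,\qquad\omega_{ij}=\xi_j'P_i+c_j\chi_i .
\]
Let $f(r)=\frac12\coth(r/2)$ and $\dot f=df/dr$, and write $f_{ij}$ and $\dot f_{ij}$ for their values at $\xi_i-\xi_j$. Define
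\begin{align}
\Pi_{ij}&=-2f_{ij}\,\partial(P_i-P_j)-2\dot f_{ij}\,(c_i-c_j)(\chi_i-\chi_j)+2Nf_{ij}\,(\omega_{ij}-\omega_{ji}),\notag\\
\widetilde K&=\sum_i\no{P_iP_i}+\sum_{i<j}\Pi_{ij}-N\sum_{i,j}\omega_{ij}.\label{eq:Ktilde}
\end{align}
Wick's theorem gives
\begin{equation}\label{eq:PP}
\no{P_iP_i}=\beta_i^2-2N\beta_ic_ib_i+N^2(\partial c_i\,b_i-c_i\,\partial b_i).
\end{equation}
The element $\widetilde K$ is symmetric in the $x_i$. It has weight $2$, degree $0$ and fermion number $0$.

\begin{proposition}\label{prop:regular}
There is a unique $K\in\Omega_0$ of weight $2$ such that $K-\widetilde K$ is a pure function, possibly with poles. It depends polynomially on $N$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:regular}.
\end{proof}

\begin{lemma}\label{lem:closed}
Each operator $Q_r=(c_re^{N\xi_r})_{(0)}$ kills $K$. In particular, $QK=0$ when $N$ is an integer greater than $n$.
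\end{lemma}
\begin{proof}
We have $Q_rb_i=\delta_{ri}e^{N\xi_i}$ and $Q_r\beta_i=-\delta_{ri}Nc_ie^{N\xi_i}$, and $Q_r$ kills the elements without momenta. On polynomials which are linear in the momenta only single contractions occur, so $Q_r$ acts on them as a derivation. Hence it kills $P_i$, $\chi_i$, $\omega_{ij}$ and $\Pi_{ij}$. It kills $\no{P_iP_i}$ because it is a derivation of the normally ordered product. Finally, $Q=\sum_rQ_r$.
\end{proof}

On a symmetric polynomial in the $x_i$, only the terms $\beta_i^2$ and $-2f_{ij}\partial(\beta_i-\beta_j)$ contribute to $K_0$. Thus
\begin{equation}\label{eq:CS}
K_0\big|_{\CC[u_1,\dots,u_n]}=\sum_i\partial_{\xi_i}^2+\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}\,(\partial_{\xi_i}-\partial_{\xi_j}).
\end{equation}
This is the Calogero--Sutherland operator whose eigenfunctions are the Schur polynomials. Its eigenvalue on $s_\lambda$ is $\sum_i\lambda_i(\lambda_i+n+1-2i)$, which is strictly increasing for the dominance order \cite{Mac95}.

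\subsection{Dominance filtration}\hfill\\
Let $\UU\subset\Omega_0$ be the vertex subalgebra generated by $J,G^\pm$ and $K$. For $m,m'\in\ZZ^n$, write $m\leq m'$ if $m'-m$ is a sum of vectors $\epsilon_i-\epsilon_{i+1}$.

In the region $|x_1|\gg\dots\gg|x_n|$, the difference $\xi_i-\zeta_i$ is a power series without constant term in the variables $e^{\zeta_{j+1}-\zeta_j}$. The same is true of $f_{ij}-\frac12$ and $\dot f_{ij}$ for $i<j$. So the expansion of $\widetilde K$ along \eqref{eq:torus} has components only for $m\leq0$. Its component for $m=0$ is obtained from \eqref{eq:Ktilde} by the substitution
\begin{equation}\label{eq:substitution}
\xi_i\mapsto\zeta_i,\qquad f_{ij}\mapsto\tfrac12,\qquad\dot f_{ij}\mapsto0\qquad(i<j).
\end{equation}
Any component of $K$ with $m\not\leq0$ is therefore a pure function in $\Omega_0$ of weight $2$, and the only such function is $0$. Hence $\UU\subset\bigoplus_{m\leq0}\Omega[m]$, and projection to $\Omega[0]$ is a homomorphism of vertex algebras
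\[
\mathrm{pr}:\UU\to\hp .
\]
The element $K^\circ=\mathrm{pr}(K)$ is given by \eqref{eq:Ktilde} and \eqref{eq:substitution}, up to a pure function. In particular, it is at most bilinear in the fermions.

The \emph{symbol} $\bar X$ of $X\in\hp$ is its image in Zhu's $C_2$-algebra $\CC[\beta_i,\zeta_i',b_i,c_i]$. Give the derivatives of $\beta_i,\zeta_i'$ the \emph{order} $1$, and the derivatives of $b_i,c_i$ the order $\frac12$. Wick contractions lower the order. An element of conformal weight $h$ has order at most $h$, and its part of order $h$ is its symbol.

\begin{proposition}\label{prop:generators}
The image of $\mathrm{pr}$ is $W^k$. It is freely generated by
\[
G_s^\pm=(K^\circ_{(0)})^{s-1}G^\pm,\qquad J_s=G^-_{(1)}G_s^+,\qquad T_s=G^-_{(0)}G_s^+\qquad(1\leq s\leq n).
\]
The Jacobian matrix of their symbols is invertible at a generic point with $b=c=0$.
\end{proposition}
\begin{proof}
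The elements $J,G^\pm,K^\circ$ lie in $\Omega$, so they are killed by the $S_{2i}$. By \eqref{eq:N=2 toric} and the proof of Lemma \ref{lem:closed}, they are killed by the $S_{2i-1}$. Hence they lie in $W^k$.

The Poisson bracket of the $C_2$-algebra is determined by $\{b_i,c_j\}=\delta_{ij}$, and the bosons are central. The symbol of $K^\circ$ is at most bilinear in the fermions, and by \eqref{eq:PP} it equals $\sum_i(\beta_i^2-2N\beta_ic_ib_i)+O(\zeta')$. So the symbols of $G_s^\pm$ are linear in the fermions. Up to nonzero constants,
\[
\bar G_s^+=\sum_ic_i\beta_i^s+O(\zeta'),\qquad\bar G_s^-=\sum_ib_i\zeta_i'\beta_i^{s-1}+O(\zeta'^2),\qquad\bar T_s=\sum_i\zeta_i'\beta_i^s+O(\zeta'^2).
\]
By \eqref{eq:N=2 toric}, the operator $G^-_{(1)}$ equals $\frac1N\sum_i\partial/\partial c_i$ plus terms which create a derivative of $b_i$ or of $\zeta_i'$. Hence, modulo $\zeta'$ and the fermions, $\bar J_s$ is a nonzero multiple of $\sum_i\beta_i^s$. The claim about the Jacobian now follows from the Vandermonde determinant.

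Consequently the derivatives of the $4n$ symbols are algebraically independent. Comparing terms of top order, the ordered monomials in the derivatives of our $4n$ fields are linearly independent. The conformal weights of $J_s,G_s^\pm,T_s$ are $s,s+\frac12,s+1$. By Theorem \ref{thm:known}(1), these monomials form a basis of $W^k$.
\end{proof}

\begin{corollary}\label{cor:subquotient}
Every simple $\UU$-subquotient of $\Omega_d$ factors through $W^k$, and it is a subquotient of $\hp_{(m,0)}$ for some $m\in\ZZ^n$.
\end{corollary}
\begin{proof}
Filter $\Omega_d$ by the value of $\sum_i\rho_im_i$. This is a filtration by $\UU$-submodules, and it is finite on each weight space. On its graded pieces, which are sums of spaces $\Omega[m]\subset\hp_{(m,0)}$, the algebra $\UU$ acts through $\mathrm{pr}$.
\end{proof}

\section{Highest weight modules}\label{sec:hw}

\subsection{Labels}\hfill\\
To $\mu=(m,\nu)$ we attach the \emph{labels} $A_0,B_1,A_1,\dots,B_n,A_n$. They are determined up to a common translation by
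\begin{equation}\label{eq:labels}
A_{i-1}-B_i=N\nu_i,\qquad B_i-A_i=m_i-m_{i+1}+1\qquad(m_{n+1}=0).
\end{equation}
Shifting $\mu$ by $v_j$ adds the same number $\pm N$ to the $j$th and the $(j+1)$th label in this sequence. The group $\mathfrak S=\mathfrak S_{n+1}\times\mathfrak S_n$ permutes the $A_i$ and the $B_j$.

We grade $\hp_\mu$ by the \emph{bidegree} $\gamma=(\text{depth},\text{fermion number})$, where the depth is the conformal weight measured from $|\mu\rangle$. Let $p(\gamma)$ be the dimension of the component of bidegree $\gamma$. Let $M(\mu)$ be the simple quotient of the $W^k$-submodule generated by $|\mu\rangle$.

For $n=1$, formulas \eqref{eq:L0} and \eqref{eq:N=2 toric} give the eigenvalues on $|\mu\rangle$:
\begin{equation}\label{eq:rank one}
L_0=\frac{(A_0-B_1)(B_1-A_1)}N,\qquad J_0=\frac{A_0+A_1-2B_1+1}N .
\end{equation}
For general $n$, the $\mathcal N=2$ factor of $\lv_{2i-1}$ is the case $n=1$ with the labels $(A_{i-1},B_i,A_i)$. The $\mathcal N=2$ factor of $\lv_{2i}$ is the case $n=1$ with $N$ replaced by $-N$ and with the labels $(-B_{i+1},-A_i,-B_i)$. In both cases, exchanging the two outer labels of the triple moves $\mu$ within the plane of $v_j,v_{j+1}$. By \eqref{eq:rank one}, it does not change the highest weight for $\lv_j$.

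\begin{lemma}\label{lem:Zhu}\hfill
\begin{enumerate}[(1)]
\item The simple $W^k$-subquotients of $\hp_\mu$ depend only on the $\mathfrak S$-orbit of $\mu$.
\item The action on $|\mu\rangle$ identifies the Zhu algebra of $W^k$ with the ring of $\mathfrak S$-invariant polynomials in $\mu$. So this algebra is commutative, every simple subquotient of a Fock module is some $M(\mu')$, and $M(\mu)\simeq M(\mu')$ exactly when $\mu'\in\mathfrak S\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For generic $\mu$, the module $\hp_\mu$ is a Verma module for $\lv_j$. Hence the trace of any element of bidegree zero in the mode algebra of $W^k$, on any graded component, is a polynomial in the highest weight for $\lv_j$. Therefore it is invariant under the adjacent transpositions, and so under $\mathfrak S$. Traces determine simple subquotients, which proves (1).

The Zhu algebra is spanned by the ordered monomials in the generators of integral conformal weight \cite{DK06}, that is, in the $J_s$ and $T_s$. By Proposition \ref{prop:generators}, they act on $|\mu\rangle$ by polynomials whose leading terms are algebraically independent, of degrees $1,\dots,n$ and $2,\dots,n+1$. These are the degrees of the basic invariants of $\mathfrak S$ on $\CC^{2n+1}/\CC$. This proves (2).
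\end{proof}

\subsection{Determinant formula and linkage}\hfill\\
The submodule generated by $|\mu\rangle$ is spanned by the ordered monomials in those modes of the generators which increase the depth \cite{KW04,DK06}. There are $p(\gamma)$ such monomials of bidegree $\gamma$. Let $\Gamma_\gamma$ be the matrix expressing them in the oscillator basis of $\hp_\mu$. Define $\Gamma_\gamma^*$ in the same way from the dual vector $\langle\mu|$ and the modes which decrease the depth. The \emph{Shapovalov matrix} is $\Sh_\gamma=\Gamma_\gamma^*\Gamma_\gamma$. Its rank at $\mu$ is $\dim M(\mu)_\gamma$.

Put $\gamma_t=(t+\frac12,-1)$ for $t\in\ZZ_{\geq0}$ and $\gamma_t=(-t-\frac12,1)$ for $t\in\ZZ_{<0}$. Define
\[
p_t(\gamma)=\sum_{r\geq1}(-1)^{r-1}p(\gamma-r\gamma_t).
\]

\begin{theorem}\label{thm:det}
For every $N\in\CC^\times$, up to a nonzero constant,
\begin{equation}\label{eq:det}
\begin{aligned}
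\det\Sh_\gamma={}&\prod_{r,s\geq1}\Big[\prod_{i<j}\big((A_i-A_j)^2-(rN-s)^2\big)\prod_{i<j}\big((B_i-B_j)^2-(rN+s)^2\big)\Big]^{p(\gamma-(rs,0))}\\
&\times\prod_{t\in\ZZ}\ \prod_{i,j}(A_i-B_j-t)^{p_t(\gamma)} .
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
For $n=1$, this is the determinant formula of the $\mathcal N=2$ algebra in the Neveu--Schwarz sector \cite{BFK86,KW04}, written in the variables \eqref{eq:rank one}. The general case is reduced to it in Appendix \ref{app:det}.
\end{proof}

\begin{theorem}\label{thm:linkage}
If $M(\mu')$ is a subquotient of $\hp_\mu$, then, after applying an element of $\mathfrak S$ and a common translation, each label of $\mu'$ is congruent modulo $N\ZZ$ to the corresponding label of $\mu$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:linkage}.
\end{proof}

\subsection{Width of a simple module}\hfill\\
For $M=M(\mu)$, consider the lowest eigenspace of $L_0$. Define the \emph{width} $\wdt(M)$ to be the difference between the largest and the smallest eigenvalue of $J_0$ on it. The following bound uses a Clifford algebra, in the spirit of the analysis of finite W-superalgebras in \cite{BBG13}.

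\begin{lemma}\label{lem:width}
We have $\wdt(M(\mu))\geq n-\#\{(i,j)\mid A_i=B_j\}$.
\end{lemma}
\begin{proof}
The lowest eigenspace of $L_0$ in $\hp_\mu$ is the exterior algebra on $b_{1,0},\dots,b_{n,0}$ applied to $|\mu\rangle$. On it,
\[
G_0^+=\sum_i(m_i+\rho_i)c_{i,0},\qquad G_0^-=\sum_i\nu_ib_{i,0}.
\]
Since $K^\circ$ is at most bilinear in the fermions, $K^\circ_0$ acts as a scalar plus $\sum X_{ij}b_{i,0}c_{j,0}$, where the $X_{ij}$ have degree at most one in $\mu$. Put
\[
E_s=(\operatorname{ad}K^\circ_0)^{s-1}G_0^+,\qquad F_s=(\operatorname{ad}K^\circ_0)^{s-1}G_0^-\qquad(1\leq s\leq n).
\]
On this space $E_s$ is linear in the $c_{i,0}$ and $F_s$ is linear in the $b_{i,0}$. The coefficients have degree at most $s$ in $\mu$, and their parts of degree $s$ are those of $\bar G_s^\pm$. Hence the brackets $C_{st}=[E_s,F_t]$ are scalars, and by Proposition \ref{prop:generators} the polynomial $\det C$ is nonzero of degree $n(n+1)$.

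We have $C_{st}=\langle\mu|E_sF_t|\mu\rangle$. Expanding $F_t|\mu\rangle$ and $\langle\mu|E_s$ in ordered monomials shows that $\det C$ is divisible by $\det\Sh_{\gamma_0}$, which is $\prod_{i,j}(A_i-B_j)$ up to a constant. The degrees agree, so the two polynomials are proportional.

The corank of $C$ at $\mu$ is at most the order of vanishing of $\det C$, which is $\#\{(i,j)\mid A_i=B_j\}$. Choose a nonzero minor of $C$ of maximal size $q$. It equals $\langle\mu|E_{s_1}\cdots E_{s_q}F_{t_q}\cdots F_{t_1}|\mu\rangle$ up to sign. So $F_{t_q}\cdots F_{t_1}|\mu\rangle$ is nonzero in $M(\mu)$, and $\wdt(M(\mu))\geq q$.
\end{proof}

\section{Free field realization of simple SUSY W-algebras}\label{sec:main}
We return to an integer $N=n+\ell+1>n$. By Lemma \ref{lem:closed}, the algebra $\UU$ consists of $Q$-closed elements. So it maps to $H_0$ and acts on each $H_d$.

\subsection{Simple subquotients of the cohomology}\hfill

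\begin{proposition}\label{prop:BPS}
Every simple $\UU$-subquotient $M$ of $H_d$ contains a nonzero vector of weight zero.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:subquotient}, $M$ is a $W^k$-subquotient of some $\hp_{(m,0)}$ with $m\in\ZZ^n$. By \eqref{eq:labels}, the labels of $(m,0)$ can be taken to be integers, and $B_i=A_{i-1}$. For $t\in\ZZ$ put
\[
e_t=\#\{(i,j)\mid A_i\equiv B_j+t\ \ (\mathrm{mod}\ N)\}.
\]
The function $e_t$ is $N$-periodic, its mean value is $n(n+1)/N=n-\hat c$, and $e_0\geq n$.

By \eqref{eq:N=2 toric}, the module $\sigma^t\hp_{(m,0)}$ is the Fock module with parameters $m_i+t\rho_i$ and $\nu_i=-t/N$. Its labels are $(A\,|\,B+t)$, and $\sigma^tM$ is a simple subquotient of it. By Theorem \ref{thm:linkage}, the labels $(A'|B')$ of $\sigma^tM$ have at most $e_t$ coincidences $A_i'=B_j'$. Lemma \ref{lem:width} then gives
\begin{equation}\label{eq:width}
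\wdt(\sigma^tM)=n-e_t+\varepsilon_t,\qquad\varepsilon_t\geq0 .
\end{equation}

Let $g(t)$ be the lowest weight of $\sigma^tM$, that is, the minimum of \eqref{eq:flow} on $M$. Among the vectors on which this minimum is attained, take one with the smallest and one with the largest eigenvalue of $J_0$. Evaluate \eqref{eq:flow} at $t+1$ on the first and at $t-1$ on the second. We obtain
\[
g(t+1)-2g(t)+g(t-1)\leq\hat c-\wdt(\sigma^tM)=e_t-(n-\hat c)-\varepsilon_t .
\]
Since $e_t-(n-\hat c)$ has mean zero, it is the second difference of an $N$-periodic function $g_0$. So $g-g_0$ has second difference at most $-\varepsilon_t$, and in particular it is concave.

For $t\in N\ZZ$, the module $\sigma^tM$ is a subquotient of $H$ by Proposition \ref{prop:picture}. Hence $g(t)\geq0$ for these $t$. A concave function on $\ZZ$ which is bounded below on $N\ZZ$ is constant. Therefore $\varepsilon_t=0$ for all $t$.

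Now \eqref{eq:width} gives $\wdt(M)=n-e_0\leq0$. So $J_0$ has a single eigenvalue on the lowest weight space of $M$, and $G_0^\pm$ vanish on that space. By \eqref{eq:L0}, its weight is zero.
\end{proof}

\subsection{Main theorem}\hfill\\
For a partition $\lambda$ with at most $n$ parts, the point $(\lambda,0)$ has the labels
\begin{equation}\label{eq:lambda labels}
A=(\lambda_1+n,\dots,\lambda_n+1,0),\qquad B=(\lambda_1+n,\dots,\lambda_n+1).
\end{equation}
Put $M_\lambda=M(\lambda,0)$. By Lemma \ref{lem:Zhu}, these modules are pairwise nonisomorphic, because the one entry of $A$ missing from $B$ fixes the translation.

\begin{theorem}\label{thm:main}
Let $k=-1+1/N$ with $N=n+\ell+1$ and $\ell\in\ZZ_{\geq0}$. The map $\UU\to H_0$ induces an isomorphism $W_k\simeq H_0$. For $\lambda\subset n\times\ell$, the class of $s_\lambda$ generates a $W_k$-module isomorphic to $M_\lambda$, and
\[
H=\bigoplus_{\lambda\subset n\times\ell}M_\lambda .
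\]
\end{theorem}
\begin{proof}
Every nonzero $\UU$-subquotient of $H_d$ has a simple subquotient. So by Proposition \ref{prop:BPS},
\begin{equation}\label{eq:star}
\text{every nonzero $\UU$-subquotient of $H_d$ has a nonzero vector of weight zero.}
\end{equation}

By \eqref{eq:jacobi}, the weight zero part of $H_0$ is spanned by the vacuum. Thus $H_0$ is a simple $\UU$-module. It follows that $\UU\to H_0$ is surjective and that $H_0$ is a simple vertex algebra. By Corollary \ref{cor:subquotient}, the kernel of $\mathrm{pr}$ acts on $H_0$ by zero, so it maps to zero in $H_0$. By Proposition \ref{prop:generators}, $H_0$ is therefore the simple quotient of $W^k$. In particular, $W_k$ acts on all of $H$.

The weight zero part of $H$ has fermion number zero. So it is killed by the modes which lower the weight and by the zero modes of the $G_s^\pm$. The Zhu algebra of $W^k$ acts on it, and this action is commutative by Lemma \ref{lem:Zhu}.

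The monomial $\prod_au_a^{\lambda_a-\lambda_{a+1}}$ is the vector $|\lambda,0\rangle$, and it equals $s_\lambda$ plus a combination of the $s_\kappa$ with $\kappa<\lambda$. Since $\UU\subset\bigoplus_{m\leq0}\Omega[m]$, the Zhu algebra sends $s_\lambda$ into the span of the $s_\kappa$ with $\kappa\leq\lambda$. The diagonal coefficient is the eigenvalue on $|\lambda,0\rangle$. By \eqref{eq:CS}, the eigenvalue of $K_0$ on $s_\lambda$ differs from its eigenvalues on the $s_\kappa$ with $\kappa<\lambda$. Commutativity now forces $s_\lambda$ to be a joint eigenvector, with highest weight $(\lambda,0)$.

The submodule generated by $s_\lambda$ has the weight zero space $\CC s_\lambda$. By \eqref{eq:star} it is simple, so it is $M_\lambda$. The sum of these nonisomorphic simple modules is direct. By \eqref{eq:jacobi} the quotient of $H$ by this sum has no vector of weight zero, so it vanishes by \eqref{eq:star}.
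\end{proof}

\begin{remark}
The supersymmetry $D$ is the zero mode $(G^++G^-)_{(0)}$ on both sides. Hence $W_k\simeq H_0$ is an isomorphism of SUSY vertex algebras.
\end{remark}

\section{Application: Kazama--Suzuki models}\label{sec:app}
By \cite{CKLSS26}, for $\ell\geq1$ the algebra $W_k$ is strongly rational and is the commutant of $\widehat{\mathfrak{gl}}_n$ in the tensor product of $L_\ell(\mathfrak{sl}_{n+1})$ with $n$ $bc$ systems. Thus Theorem \ref{thm:main} identifies $H_0$ with the chiral algebra of the $\CC P^n$ Kazama--Suzuki model. The vector $s_\lambda$ has $J_0=-|\lambda|/N$ and conformal weight $|\lambda|/2N$. So the $M_\lambda$ are the modules generated by the chiral primary fields, up to the convention for the sign of $J$.

The first consequence is a two-sided complex of Felder type and a vanishing theorem.

\begin{corollary}
The cohomology of $\cdots\to\Omega_{d-N}\xrightarrow{Q}\Omega_d\xrightarrow{Q}\Omega_{d+N}\to\cdots$ at $\Omega_d$ is the sum of the $M_\lambda$ with $\lambda\subset n\times\ell$ and $|\lambda|=d$. It vanishes unless $0\leq d\leq n\ell$. In particular,
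\[
W_k\simeq\ker\big(Q:\Omega_0\to\Omega_N\big)\big/\,Q\,\Omega_{-N}.
\]
\end{corollary}

The joint eigenspaces of $L_0$ and $J_0$ in $\Omega$ are finite-dimensional and stable under $Q$. Taking Euler characteristics recovers the identity of elliptic genera studied in \cite{Witten94,DY93}.

\begin{corollary}
We have
\[
\sum_{\lambda\subset n\times\ell}\operatorname{str}_{M_\lambda}q^{L_0}y^{-J_0}
=\prod_{a=1}^n\prod_{j\geq1}\frac{(1-y^{1-a/N}q^{j-1})(1-y^{a/N-1}q^j)}{(1-y^{a/N}q^{j-1})(1-y^{-a/N}q^j)} .
\]
\end{corollary}

\appendix
\section{Appendices}

\subsection{Proof of Proposition \ref{prop:regular}}\label{app:regular}\hfill\\
We use the notation of Section \ref{sec:current}. Call an element \emph{admissible} near a point if it is the sum of a regular element and a pure function, which may have poles. We show that $\widetilde K$ is admissible at the generic points of the divisor $u_n=0$ and of the discriminant.

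This suffices. Indeed, write $\widetilde K$ in the coordinates $u_a$. The coefficients of the monomials involving $b$, $c$ or $\beta$ are then regular in codimension one, so they are polynomials. Deleting the other monomials gives $K$. It is unique because $\Omega_0$ contains no nonzero pure function of weight $2$.

Call an element \emph{classically regular} if it is a sum of products $\phi X$, where $\phi$ is regular without momenta and $X$ is regular and linear in the momenta. This class is stable under $\partial$, under $\dd$, and under multiplication by such $\phi$. The difference $\no{\phi X}-\phi X$ contains no momenta. Hence a classically regular element of fermion number zero is admissible. We also put
\[
\tau_i=\xi_i'P_i-c_i\chi_i=\xi_i'\beta_i-c_i\partial b_i=\dd(\xi_i'b_i)-\partial(c_ib_i),
\]
and note that $\dd\chi_i=\partial P_i-N\tau_i$.

\subsubsection{The divisor $x_1=0$}\hfill\\
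Here the $x_i$ are local coordinates. The elements $x_1c_1$, $x_1\xi_1'$, $b_1/x_1$, $b_1$ and $\beta_1$ are regular. So $c_1b_1$, $\xi_1'b_1$, $P_1$, $\chi_1$ and $\tau_1$ are classically regular.

Since $\no{(x_1c_1)(b_1/x_1)}=c_1b_1+\xi_1'$, the element $P_1-N\xi_1'$ is regular. Its normally ordered square is $\no{P_1P_1}-2N\xi_1'P_1$ plus a pure function. Adding $N\tau_1$, we see that $\no{P_1P_1}-N\omega_{11}$ is admissible.

In the remaining terms of \eqref{eq:Ktilde}, the only problematic factors are $\xi_1'$ and $c_1$. They occur in $\omega_{j1}$, whose coefficient is $-N(2f_{1j}+1)$, and in the term with coefficient $\dot f_{1j}$. Both coefficients are divisible by $x_1$. So $\widetilde K$ is admissible.

\subsubsection{The divisor $x_1=x_2$}\hfill\\
Put $r=\xi_1-\xi_2$ and $\sigma=\xi_1+\xi_2$. Then $r^2/2,\sigma,\xi_3,\dots,\xi_n$ are local coordinates on the symmetric power. Write $c,b,\beta$ for the fields of $r$, so that
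\[
c_{1,2}=\tfrac12(c_\sigma\pm c),\qquad b_{1,2}=b_\sigma\pm b,\qquad\beta_{1,2}=\beta_\sigma\pm\beta .
\]
The fields of the coordinate $r^2/2$ are $rc$, $b/r$ and $\beta/r-cb/r^2$. They are regular.

\emph{Terms involving a third index.} Let $h$ be holomorphic near $\xi_1=\xi_2$, possibly depending on $\xi_3,\dots,\xi_n$. Let $\dot h$ be its derivative. In this paragraph, sums run over $i=1,2$, the function $h$ is evaluated at $\xi_i$, and $\dd,\partial$ act only on the variables $1,2$.

We can write $h(\xi_{1,2})=h_0\pm h_1r$ with $h_0,h_1$ regular. It follows that $\sum h$, $\sum hc_i$, $\sum h\xi_i'$ and $\sum hb_i$ are regular, and that $\sum h\xi_i'b_i$ and $\sum hc_ib_i$ are classically regular. Hence so are
\begin{align*}
\sum hP_i&=\dd\sum hb_i-\sum(\dot h+Nh)c_ib_i,\\
\sum h\chi_i&=\partial\sum hb_i-\sum(\dot h+Nh)\xi_i'b_i,\\
\sum h\tau_i&=\dd\sum h\xi_i'b_i-\partial\sum hc_ib_i,\\
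\sum(h\,\partial P_i+\dot h\,c_i\chi_i)&=\dd\sum h\chi_i+N\sum h\tau_i .
\end{align*}
Taking $h(\xi)=f(\xi-\xi_j)$ shows that $\Pi_{1j}+\Pi_{2j}$ is classically regular for $j\geq3$. Taking $h=1$ shows the same for the last sum in \eqref{eq:Ktilde}.

\emph{The main term.} It remains to treat $\no{P_1P_1}+\no{P_2P_2}+\Pi_{12}$. Wick's theorem shows that the following elements are regular:
\begin{align*}
\no{(rc)(b/r)}&=cb+r'/r,\\
\no{(rc)(\beta/r-cb/r^2)}&=c\beta-\partial(c/r),\\
\no{(rb)(\beta/r-cb/r^2)}-\partial(b/r)&=b\beta-2\,\partial b/r,\\
\dd(b\beta-2\,\partial b/r)&=\beta^2-2\,\partial\beta/r+2c\,\partial b/r^2 .
\end{align*}
Moreover, $\partial c\,b+cb\,r'/r=\partial(rc)\,(b/r)$ and $c\,\partial b-cb\,r'/r=(rc)\,\partial(b/r)$ are classically regular. By \eqref{eq:PP}, up to terms involving only the fields of $\sigma$,
\[
\no{P_1P_1}+\no{P_2P_2}=2\beta^2-2N\big(\beta_\sigma\,cb+c_\sigma\,b\beta+c\beta\,b_\sigma\big)+N^2(\partial c\,b-c\,\partial b).
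\]
Modulo admissible elements, this is
\begin{equation}\label{eq:polar}
\frac{4\,\partial\beta}r-\frac{4c\,\partial b}{r^2}-2N\Big[\partial\Big(\frac cr\Big)b_\sigma+2c_\sigma\frac{\partial b}r-\frac{r'}r\beta_\sigma\Big]-2N^2\,\frac{r'}r\,cb .
\end{equation}

On the other hand,
\begin{gather*}
P_1-P_2=2\beta-N(c_\sigma b+cb_\sigma),\qquad\chi_1-\chi_2=2\,\partial b-N(\sigma'b+r'b_\sigma),\\
\omega_{12}-\omega_{21}=\sigma'\beta-r'\beta_\sigma+c_\sigma\partial b-c\,\partial b_\sigma-N\sigma'c_\sigma b+Nr'cb .
\end{gather*}
With $f=f(r)$, this gives
\begin{equation}\label{eq:Pi12}
\begin{aligned}
\Pi_{12}={}&-4(f\,\partial\beta+\dot f\,c\,\partial b)+2N\big[\partial(fc)\,b_\sigma+2c_\sigma f\,\partial b-fr'\beta_\sigma\big]+2N^2fr'\,cb\\
&+2N\big[\sigma'\,\dd(fb)+(\partial c_\sigma-N\sigma'c_\sigma)fb\big].
\end{aligned}
\end{equation}
Write $f=1/r+g$, where $g$ is odd and holomorphic. The second line of \eqref{eq:Pi12} is classically regular, because $fb$ is regular. In the first line, the contribution of $1/r$ cancels \eqref{eq:polar}. The contribution of $g$ is classically regular. Indeed $gc$, $gr'$ and $g\,\partial b$ are regular, the last because $r\,\partial b=r^2\partial(b/r)+rr'(b/r)$, and $g\,\partial\beta+\dot g\,c\,\partial b=\dd(g\,\partial b)$. Hence $\widetilde K$ is admissible. \qed

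\subsection{Proof of Theorem \ref{thm:det}}\label{app:det}\hfill\\
We first bound the degree of the determinant. Consider a monomial in the modes whose generators have total conformal weight $h$, and an oscillator monomial of order $o$. The corresponding entry of $\Gamma_\gamma$ is a polynomial in $\mu$ of degree at most $h-o$.

No contraction contributes to its part of degree $h-o$. So these parts form the matrix of a homomorphism of graded supercommutative algebras. It sends a mode of a generator $X$ to the corresponding coefficient of $\bar X$, evaluated at $\mu$ plus the series of creation operators. The linear part of this homomorphism is the Jacobian matrix of Proposition \ref{prop:generators} at $\mu$. Hence it is invertible for generic $\mu$, and $\det\Gamma_\gamma\neq0$. The same argument in the dual Fock module applies to $\Gamma_\gamma^*$.

Among the monomials of bidegree $\gamma$, a given even mode of depth $s$ occurs $\sum_{r\geq1}p(\gamma-(rs,0))$ times in total. A given odd mode of bidegree $\gamma_t$ occurs $p_t(\gamma)$ times. The same counts hold for the oscillators. The sum of $h-1$ over the even generators is $n^2$. The sum of $h-\frac12$ over the odd generators of either fermion number is $n(n+1)/2$. Therefore
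\begin{equation}\label{eq:degree}
\deg\det\Sh_\gamma\leq2n^2\sum_{r,s\geq1}p(\gamma-(rs,0))+n(n+1)\sum_{t\in\ZZ}p_t(\gamma).
\end{equation}
Since $\binom{n+1}2+\binom n2=n^2$, this bound is the degree of the right-hand side of \eqref{eq:det}.

Now let $\lv=\lv_j$, and let $\Sh_\gamma^{\lv}$ be its Shapovalov matrix. Expanding the monomials of $W^k$ in those of $\lv$ gives
\begin{equation}\label{eq:factor}
\Sh_\gamma=\Gamma'^{*}_\gamma\,\Sh^{\lv}_\gamma\,\Gamma'_\gamma,
\end{equation}
where $\Gamma'_\gamma$ and $\Gamma'^*_\gamma$ are square matrices, polynomial in $\mu$. By the case $n=1$, the determinant of $\Sh_\gamma^{\lv}$ is the product of those factors of \eqref{eq:det} whose two labels both lie in the triple of $\lv$.

The entries of $\Sh_\gamma$ are $\mathfrak S$-invariant by Lemma \ref{lem:Zhu}, and any pair of labels can be moved into some triple by $\mathfrak S$. So $\det\Sh_\gamma$ is divisible by the product of the factors attached to any one pair. Factors attached to different pairs are coprime. Hence $\det\Sh_\gamma$ is divisible by the right-hand side of \eqref{eq:det}, and \eqref{eq:degree} gives equality. \qed

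\subsection{Proof of Theorem \ref{thm:linkage}}\label{app:linkage}\hfill\\
A \emph{move} is one of the following affine maps $\phi$, defined on the indicated hyperplane $Z$. Here $r,s\geq1$ and $t\in\ZZ$, and the labels not shown are unchanged.
\[
\begin{array}{lll}
\text{hyperplane }Z&\text{move }\phi&\text{bidegree}\\[2pt]
A_i-A_j=rN-s&(A_i,A_j)\mapsto(A_i-rN,\,A_j+rN)&(rs,0)\\
B_i-B_j=rN+s&(B_i,B_j)\mapsto(B_i-rN,\,B_j+rN)&(rs,0)\\
A_i-B_j=t\geq0&(A_i,B_j)\mapsto(A_i+rN,\,B_j+rN)&r\gamma_t\\
A_i-B_j=t<0&(A_i,B_j)\mapsto(A_i-rN,\,B_j-rN)&r\gamma_t
\end{array}
\]
For a move within the triple of $\lv_j$, formula \eqref{eq:rank one} shows that the highest weight for $\lv_j$ changes by the stated bidegree. We grade $\hp_{\phi(\mu)}$ so that its top vector has this bidegree.

Moves change the labels by multiples of $N$ and have positive depth. By induction on the depth, the theorem follows from the next statement.

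\begin{enumerate}
\item[$(*)$] If $M(\mu')$ occurs in $\hp_\mu$ with its top in positive depth, then it occurs in $\hp_{\phi(\mu)}$ for some move $\phi$ defined at $\mu$.
\end{enumerate}

\subsubsection{Generic points of a hyperplane}\hfill\\
Fix a depth and a hyperplane $Z$ from the table. We prove $(*)$ up to this depth for generic $\mu\in Z$. By Lemma \ref{lem:Zhu}(1), we may assume that the two labels defining $Z$ lie in the triple of some $\lv=\lv_j$.

Simple highest weight modules of the $\mathcal N=2$ algebra with a fixed central charge have linearly independent characters. So $\hp_\mu$ has the same simple $\lv$-subquotients as the Verma module of $\lv$. By the determinant formula for $n=1$, the sum of the characters of the terms of its Jantzen filtration is a signed sum of the characters of the $\hp_{\phi(\mu)}$, where $\phi$ runs over the moves on $Z$. Hence $(*)$ holds for $\lv$ in place of $W^k$.

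Let $\mu'$ be the highest weight of one of the finitely many simple $\lv$-subquotients in our range. By \eqref{eq:det} and \eqref{eq:factor}, the product $\det\Gamma'^*_\gamma\det\Gamma'_\gamma$ consists of the factors which involve a label outside the triple. Those labels are generic, so the product does not vanish at $\mu'$. Thus $\Sh_\gamma$ and $\Sh_\gamma^{\lv}$ have the same rank at $\mu'$. This means that the simple $\lv$-module of highest weight $\mu'$ coincides with $M(\mu')$ in our range. So $(*)$ holds for $W^k$.

\subsubsection{Arbitrary points}\hfill\\
Let $\OO$ be the ring of polynomials in $\mu$, and consider the universal Fock module over $\OO$. Let $\mathbf M$ be its $W^k$-submodule generated by $|\mu\rangle$. Over the fraction field of $\OO$, let $\mathbf M^\vee$ be the set of vectors $y$ such that $\langle\mu|Xy\rangle\in\OO$ for every $X$ in the mode algebra of $W^k$.

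Both $\mathbf M$ and $\mathbf M^\vee$ are $W^k$-stable. By Appendix \ref{app:det}, their graded components are free $\OO$-modules, and the inclusion $\mathbf M\subset\mathbf M^\vee$ is given by the matrices $\Sh_\gamma$. Put $\mathbf N=\mathbf M^\vee/\mathbf M$, so that $\mathbf N_\gamma=\operatorname{coker}\Sh_\gamma$.

The modules $\mathbf M^\vee$ and $\hp_\mu$ agree generically, so they have the same traces. At any point $\mu$, the image of $\mathbf M$ in the fibre of $\mathbf M^\vee$ is $M(\mu)$. Hence the simple subquotients of the fibre $\mathbf N(\mu)$ are exactly those of $\hp_\mu$ whose top has positive depth.

Suppose that $(*)$ fails at a point $\mu_0$ for a module $M(\mu')$ whose top has bidegree $\gamma$. Only finitely many moves contribute to this bidegree. By the density theorem, there is an element $X$ of bidegree zero in the mode algebra which acts by $1$ on the top of $M(\mu')$ and nilpotently on $(\hp_{\phi(\mu_0)})_\gamma$ for every move $\phi$ defined at $\mu_0$.

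Regard $\mathbf N_\gamma$ as a module over $\OO[z]$, with $z$ acting by $X$. A point $(\mu,z)$ lies in its support exactly when $z$ is an eigenvalue of $X$ on $\mathbf N(\mu)_\gamma$. In particular, $(\mu_0,1)$ lies in the support.

As an $\OO$-module, $\mathbf N_\gamma$ has a free resolution of length one. So it has no nonzero submodule supported in codimension at least two. Therefore every irreducible component of its support in $\operatorname{Spec}\OO[z]$ maps onto a component of $\det\Sh_\gamma=0$. By Theorem \ref{thm:det}, this component is one of the hyperplanes $Z$ in the table.

Take a component of the support through $(\mu_0,1)$, and let $Z\ni\mu_0$ be its image. By the generic case, the polynomial
\[
\prod_{\phi\text{ a move on }Z}\det\big(z-X\ \big|\ (\hp_{\phi(\mu)})_\gamma\big)
\]
vanishes on a dense subset of this component. So it vanishes at $(\mu_0,1)$. This contradicts the choice of $X$ and proves $(*)$. \qed

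\end{document}
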